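# Solitons and deformed lattices: relaxation of a damped chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the long-time behaviour of a nonlinear excitation on a flexible, viscously damped chain with position dependent excitation transfer. Simulations of this model found solitons only in a narrow window of the nonlinearity $\chi$. We prove that, under explicit conditions on the other parameters and for every $\chi>0$, each solution on a stiff chain that does not fold converges to one of finitely many standing waves. The same holds, for any stiffness, when the motion is along a line. Stable standing waves always exist, and all of them are solitons, localised uniformly in the length of the chain. The main step shows that an excitation which exerts constant forces on a straight chain has a constant profile. We also show that a sufficiently long chain, however stiff, lowers its energy by forming a loop.

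## 1 Introduction

The discrete nonlinear Schrödinger equation

$$i\dot\psi_n+\sum_{k\ne n}J_{nk}\psi_k+\chi|\psi_n|^2\psi_n=0\tag{1}$$

feels the shape of the lattice when $J_{nk}$ depends on the distance between the sites [1]. Mingaleev et al. [2] allowed the sites to move in a viscous medium. They found numerically that the excitation can buckle and fold a soft chain, while a stiff chain stays straight.

Hartmann and Zakrzewski [3] then examined the soliton itself. In agreement with [2], their simulations produced a moving soliton from a single excited site only for $2.5<\chi<3.5$. They measured its height, width and speed, and observed that its position is correlated with the displacement of the sites. They also used the damping to drive the system towards a stationary state.

It is not obvious that the damping can do this, because it acts only on the sites. If $\psi$ oscillates while exerting constant forces, the chain stays at rest and no energy is lost. For $\chi=0$ this does happen: on two sites, $\psi=(\cos Jt,\,i\sin Jt)$ exerts no force at all.

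The rigorous results that we know concern other situations. Shi and Wong [4] proved self-trapping on a rigid lattice for large $\chi$. Eckmann and Wayne [5] damped the field $\psi$ itself. Goudon and Rota Nodari [6] studied the stability of standing waves of a simple quantum system coupled to a vibrating medium.

Closest in method is the work of Komech and Komech [7]. They proved attraction to the set of standing waves for a Klein–Gordon field coupled to point oscillators, and we borrow their use of the Titchmarsh convolution theorem (see also [8]). In [7] the time spectrum is made compact by radiation to infinity. A finite chain does not radiate, and we obtain compactness from an algebraic property of the exponential transfer function instead. We then use a theorem of Ax [9] to get convergence to a single state.

The model is described in the next section. Section 3 contains the results on relaxation and their proofs, and Section 4 deals with loops. We finish with some conclusions.

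## 2 The model

### 2.1 The Hamiltonian

We take the one chain model of [2, 3], with positions $\vec r_1,\dots,\vec r_N\in\mathbb R^3$ and $\sum_n|\psi_n|^2=1$. Let $l_n=|\vec r_{n+1}-\vec r_n|$, and let $\theta_n$ be the angle between the two bonds that meet at site $n$. Up to a constant,

$$H=\frac M2\sum_n|\dot{\vec r}_n|^2+U+V,$$

$$U=\frac\sigma2\sum_n(l_n-1)^2+\frac\kappa2\sum_n\frac{\theta_n^2}{1-\theta_n^2/\theta_{\max}^2}+U_R,$$

$$V=-\sum_{i\ne k}J_{ik}\bar\psi_i\psi_k-\frac\chi2\sum_n|\psi_n|^4,\qquad J_{ik}=c\,e^{-\beta|\vec r_i-\vec r_k|}.$$

Here $c=\lambda(e^\beta-1)$, all parameters are positive, and $\theta_{\max}<\pi$. The repulsion $U_R$ vanishes when all distances exceed the diameter $d<1$.

### 2.2 Equations

The field obeys (1), with $J_{nn}=0$, and the sites obey

$$M\ddot{\vec r}_n=-\nu\dot{\vec r}_n-\nabla_{\vec r_n}(U+V),\qquad \nu>0 .$$

Hence $\dot H=-\nu\sum_n|\dot{\vec r}_n|^2$.

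Fix $0<\varepsilon<1-d$. We call a configuration *unfolded* if

$$l_n\le1+\varepsilon,\qquad|\vec r_i-\vec r_k|\ge(1-\varepsilon)|i-k|\quad\text{for all }n,i,k .$$

Then $U_R=0$ and $J_{ik}\le cq^{|i-k|}$, where $q=e^{-\beta(1-\varepsilon)}$. We shall need three constants, none of which depends on $N$ or $\chi$:

$$\Lambda=2c\sum_{L\ge1}q^L,\qquad\Gamma=c\sum_{L\ge1}L^2q^L,\qquad\kappa_*=\frac{\beta(1+\varepsilon)^2}{8(1-\varepsilon)}(\Gamma-cq).$$

Some statements require

$$q\le2-\sqrt3,\qquad\sigma\varepsilon>\beta\Lambda/2 .\tag{A}$$

### 2.3 Initial and boundary conditions

Both ends are free, and no angle is assigned to them. We treat two cases together.

- **Motion on a line.** The chain is initially straight, with velocities along it. It then stays on this line, and $\kappa$ is arbitrary.
- **Motion in space.** The initial data are three-dimensional, and $\kappa>\kappa_*$.

The following test guarantees that the chain does not fold.

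**Lemma 1.** *Let the initial configuration be unfolded, and put $E=H(0)+\Lambda+\chi/2$. Put $\Theta=0$ on a line and $\Theta=\sqrt{2NE/\kappa}$ in space. If $\Theta<\pi/2$ and $(1-\sqrt{2E/\sigma})\cos\Theta>1-\varepsilon$, the solution is unfolded for all $t\ge0$.*

*Proof.* While the chain is unfolded, $V\ge-\Lambda-\chi/2$, and so $U\le E$. Thus $|l_n-1|\le\sqrt{2E/\sigma}<\varepsilon$ and $\sum\theta_n\le\Theta$. Projecting on the first bond gives $|\vec r_i-\vec r_k|>(1-\varepsilon)|i-k|$ for $i\ne k$. These inequalities are strict, so the solution cannot leave the unfolded set. ∎

## 3 One chain

### 3.1 Results

A *stationary state* is a straight unfolded chain at rest, together with $\psi=e^{i\Omega t}\phi$, $\phi$ real, which solves the equations of motion. States that differ by a rigid motion or a phase are identified.

**Theorem 1.** *Let $\chi>0$, and consider a solution, on a line or in space, that is unfolded for all large $t$. Then, as $t\to\infty$,*

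$$\dot{\vec r}_n\to0,\qquad\theta_n\to0,\qquad\frac d{dt}|\psi_n|^2\to0 .$$

*If (A) holds, there are only finitely many stationary states, and the solution converges to one of them. That is, each $l_n(t)$ converges and $\min_\alpha\|\psi(t)-e^{i\alpha}\phi\|\to0$.*

In the next theorem, stability means Lyapunov stability within the case considered, on a line or in space.

**Theorem 2.** *Assume (A) and let $\chi>0$.*

*(a) A stationary state is stable if and only if it is a local minimum of $H$, and it then attracts all nearby solutions. At least one stable state exists.*

*(b) In a stable state, up to an overall sign, all $\phi_n>0$. Every bond is compressed, by*

$$1-l_n=\frac{2\beta}\sigma\sum_{i\le n<k}J_{ik}\phi_i\phi_k .\tag2$$

*(c) Every stable state is localised uniformly in $N$. With $b=\Gamma/(2\chi)$ and $\bar n=\sum n\phi_n^2$, and for all $R\ge1$,*

$$\max_n\phi_n^2\ge\frac1{2+4\pi^2b+2\pi\sqrt{2b}},\qquad\sum_{|n-\bar n|\ge R}\phi_n^2\le2\sqrt{b/R}.\tag3$$

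For small $\chi$, (3) gives a height at least of order $\chi$ and a width at most of order $1/\chi$. These are the orders of the continuum soliton. Equation (2) is an exact relation between the soliton and the displacements of the sites.

As an example, take the values $\lambda=1$, $\sigma=1000$, $d=0.6$ of [3], any $\beta\in[1.5,10]$, and $\varepsilon=0.12$. Then $q\le e^{-1.32}<2-\sqrt3$. Also $\Lambda=2(e^\beta-1)/(e^{0.88\beta}-1)$ increases with $\beta$ and stays below $6.65$, so (A) holds.

Now excite one site of a straight chain at rest with unit bonds. Then $E=\Lambda$ and $\sqrt{2E/\sigma}<0.116$, so Lemma 1 applies. **This solution therefore converges to a standing wave for every $\chi>0$ and every $N$.** For motion in space, the same parameters give $\kappa_*\approx0.42$ at $\beta=2$ and $\kappa_*\approx0.045$ at $\beta=6$.

### 3.2 The chain becomes straight

Consider the deformation $\theta_n\to s\theta_n$ at fixed bond lengths, dihedral angles and $\psi$. A prime denotes its derivative at $s=1$.

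**Lemma 2.** *In an unfolded configuration, $(U+V)'\ge(\kappa-\kappa_*)\sum\theta_n^2$ for every normalised $\psi$.*

*Proof.* Only the bending term of $U$ changes, and $U'\ge\kappa\sum\theta_n^2$.

To first order, the deformation rotates the part of the chain beyond each site $n$ about the binormal at $n$, at the rate $\theta_n$. So, for $L=k-i>0$,

$$\bigl|\,|\vec r_k-\vec r_i|'\,\bigr|\le\sum_{i<n<k}\theta_n\frac{|(\vec r_k-\vec r_n)\times(\vec r_n-\vec r_i)|}{(1-\varepsilon)L}.$$

Expand the cross product in bond vectors. The sine of the angle between two bonds is at most the sum of the $\theta_m$ between them. The right-hand side is therefore at most

$$\frac{(1+\varepsilon)^2}{1-\varepsilon}\sum_{i<n,m<k}\frac{(\min(n,m)-i)(k-\max(n,m))}{L}\,\theta_n\theta_m .$$

The symmetric matrix in this sum has row sums $(n-i)(k-n)/2\le L^2/8$. Hence

$$|V'|\le\frac{\beta(1+\varepsilon)^2}{8(1-\varepsilon)}\sum_n\theta_n^2\sum_{L\ge2}cL^2q^L\sum_{i<n<i+L}2|\psi_i||\psi_{i+L}| .$$

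The pairs in the last sum are disjoint, so that sum is at most $1$. Thus $|V'|\le\kappa_*\sum\theta_n^2$. ∎

Now take a solution as in Theorem 1, described by its bond vectors, velocities and $\psi$. The energy bound keeps it in a compact set on which $\theta_n<\theta_{\max}$. By LaSalle's principle [10], its limit set is compact and connected, and consists of solutions defined for all $t\in\mathbb R$ on which $H$ is constant.

On such a solution the sites are at rest, so $\nabla_{\vec r}(U+V)=0$ at all times. By Lemma 2 the chain is straight. Let $x_1<\dots<x_N$ be the positions along it, and let $G_{ik}=e^{-\beta|x_i-x_k|}$, including $G_{ii}=1$. Varying $l_n$ gives

$$\sigma(1-l_n)=2\beta c\,\tau_n,\qquad\tau_n=\sum_{i\le n<k}G_{ik}\,\mathrm{Re}(\bar\psi_i\psi_k).\tag4$$

So every $\tau_n$ is constant in time. After removing a phase and rescaling time, (1) becomes

$$\dot\psi_n=i(\Phi_n+g\rho_n\psi_n),\qquad\Phi=G\psi,\quad\rho_n=|\psi_n|^2,\quad g=\chi/c .\tag5$$

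### 3.3 Constant forces imply a constant profile

**Proposition 3.** *Let $x_1<\dots<x_N$ be arbitrary and let $g\ne0$ be real. If all $\tau_n$ are constant along a solution of (5), then $\psi_n(t)=e^{i\omega_nt}\psi_n(0)$ with real $\omega_n$.*

We may assume $\psi\ne0$. The proof has four steps.

**Step 1: identities.** Put $q_n=G_{n,n+1}<1$ and

$$P_n=\sum_{k\le n}G_{nk}\psi_k,\qquad R_n=\sum_{k>n}G_{nk}\psi_k .$$

Set also $q_0=1$, $P_0=0$ and $R_0=\Phi_1$. Because the kernel is exponential,

$$\psi_n=P_n-q_{n-1}P_{n-1},\qquad\Phi_n=P_n+R_n=q_{n-1}P_{n-1}+R_{n-1}/q_{n-1}.\tag6$$

Write $p_n=|P_n|^2$, $w_n=|R_n|^2$ and $\bar P_nR_n=\tau_n+iy_n$. This $\tau_n$ agrees with (4). At the ends,

$$p_0=\tau_0=y_0=0,\qquad w_N=\tau_N=y_N=0.\tag7$$

Define $F_n=|\Phi_n|^2$, $A_n=\bar\psi_n\Phi_n$ and $B_n=\bar\Phi_n\Phi_{n+1}$. From (6),

$$F_n=p_n+w_n+2\tau_n=q_{n-1}^2p_{n-1}+q_{n-1}^{-2}w_{n-1}+2\tau_{n-1},\tag8$$

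$$A_n=p_n-q_{n-1}^2p_{n-1}+\tau_n-\tau_{n-1}+i(y_n-y_{n-1}),$$

$$B_n=q_np_n+q_n^{-1}w_n+(q_n^{-1}+q_n)\tau_n+i(q_n^{-1}-q_n)y_n .$$

Taking the squared moduli of $\bar P_nR_n$ and $A_n$ gives

$$p_nw_n=\tau_n^2+y_n^2,\qquad\rho_nF_n=(p_n-q_{n-1}^2p_{n-1}+\tau_n-\tau_{n-1})^2+(y_n-y_{n-1})^2 .\tag9$$

Finally, (5) gives

$$\dot\rho_n=-2\,\mathrm{Im}A_n=2(y_{n-1}-y_n).\tag{10}$$

**Step 2: a bound for complex values.** We claim that all *complex* solutions of (7)–(9) satisfy

$$\|(p,w,y)\|\le C\,\|(\rho,\tau)\| ,\tag{11}$$

where $C$ depends only on the positions. The equations are homogeneous. By compactness of the unit sphere, it is enough to show that $\rho=\tau=0$ forces $p=w=y=0$.

So let $\rho=\tau=0$, and consider a site with $F_n\ne0$. Put

$$Z_\pm=p_n-\tfrac12F_n\pm iy_n,\qquad\tilde Z_\pm=q_{n-1}^2p_{n-1}-\tfrac12F_n\pm iy_{n-1}.$$

Equations (8) and (9) give

$$Z_+Z_-=\tilde Z_+\tilde Z_-=F_n^2/4\ne0,\qquad(Z_+-\tilde Z_+)(Z_--\tilde Z_-)=0 .$$

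One factor in the last product vanishes, and by the first relation so does the other. Therefore

$$F_n\ne0\quad\Longrightarrow\quad p_n=q_{n-1}^2p_{n-1},\quad w_n=q_{n-1}^{-2}w_{n-1}.\tag{12}$$

Suppose that some $(p_n,w_n)\ne(0,0)$, and take the first such $n$. Either $n=0$ and $p_n=0$, or $F_n=0$ and $p_n=-w_n$. In both cases

$$w_n\ne0,\qquad p_n/w_n\in[-1,0].$$

Whenever this property holds at some $n<N$, we have $F_{n+1}=q_n^{-2}w_n(1+q_n^4p_n/w_n)\ne0$. By (12) the property then holds at $n+1$. It thus reaches $n=N$, which contradicts $w_N=0$.

Hence $p=w=0$, and $y=0$ by (9). This proves (11).

**Step 3: the time spectrum is compact.** Treat $\psi$ and $\bar\psi$ as independent unknowns in (5) and its conjugate. The solution is bounded on $\mathbb R$, so it extends holomorphically to a maximal strip $|\mathrm{Im}\,t|<T$ with $T>0$. In this strip (7)–(10) still hold, and the $\tau_n$ are still constant.

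By (10) and (11), $\|\dot\rho\|\le C(1+\|\rho\|)$. Integrating along vertical lines gives

$$\|\rho(t)\|\le Ce^{C|\mathrm{Im}\,t|}.$$

If $T$ were finite, (5) and its conjugate would be linear equations with bounded coefficients in the strip. The solution would then be bounded there and would extend further. So $T=\infty$.

Let $\mathcal B$ be the ring of entire functions bounded by $Ce^{C|\mathrm{Im}\,t|}$ for some $C$. It is closed under differentiation. By (11) it contains $\rho_n$, $F_n$, $A_n$, $\bar A_n$ and $B_n$.

The *spectrum* of $f\in\mathcal B$ is the support of its Fourier transform. Let $\deg f$ be its largest point, with $\deg0=-\infty$. We use two classical facts [11, Theorems 7.3.1 and 4.3.3].

- *Paley–Wiener–Schwartz.* The spectrum lies in $[-m,m]$ if and only if $|f(t)|\le C(1+|t|)^Ke^{m|\mathrm{Im}\,t|}$ for some $C,K$.
- *Titchmarsh.* $\deg(f_1f_2)=\deg f_1+\deg f_2$.

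Clearly $\deg(f_1+f_2)\le\max(\deg f_1,\deg f_2)$, with equality when the degrees differ. Also $\deg\dot f\le\deg f$. The degree therefore extends to quotients $f=f_1/f_2$ of nonzero elements of $\mathcal B$, and for these

$$\deg(\dot f/f)=\deg(\dot f_1/f_1-\dot f_2/f_2)\le0 .\tag{13}$$

The $\rho_n$ are real on $\mathbb R$, so their spectra are symmetric. They lie in $[-m,m]$, where $m=\max_n\deg\rho_n\ge0$. By (11) and the first fact, the spectra of all $A_n$ lie in $[-m,m]$ too.

**Step 4: the spectrum is a point.** Suppose that $m>0$, and choose $n$ with $\deg\rho_n=m$. By (10), $\Phi_n\not\equiv0$. Let $I$ be the largest interval of sites containing $n$ on which no $\Phi_j$ vanishes identically.

At each end of $I$, either the chain ends or the adjacent $B_j$ vanishes identically. In both cases the corresponding $y_j$ is zero. So, by (10), $\sum_{k\in I}\rho_k$ is constant.

Let $k\in I$ be any site with $\deg\rho_k=m$. The ratio $f=\psi_k/\psi_n$ is a product of factors

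$$\psi_j/\Phi_j=\bar A_j/F_j,\qquad\Phi_{j+1}/\Phi_j=B_j/F_j$$

and their inverses. It is thus a quotient of nonzero elements of $\mathcal B$. By (5),

$$g(\rho_k-\rho_n)=-i\,\frac{\dot f}f-\frac{A_k}{\rho_k}+\frac{A_n}{\rho_n}.$$

Each term on the right has degree at most $0$, by (13) and the bound $\deg A_j\le m$. Since $g\ne0$, we get $\deg(\rho_k-\rho_n)\le0$.

It follows that $\sum_{k\in I}\rho_k$ is a positive integer multiple of $\rho_n$ plus terms of degree less than $m$. The sum therefore has degree $m>0$. This is impossible, because it is constant.

Hence $m=0$. A bounded function with spectrum in $\{0\}$ is constant, so all $\rho_n$ and $A_n$ are constant. By (10) the $A_n$ are real. Where $\rho_n\ne0$, equation (5) now reads $\dot\psi_n=i(A_n/\rho_n+g\rho_n)\psi_n$. ∎

Thus $\dot{\vec r}_n$, $\theta_n$ and $\dot\rho_n$ vanish on the limit set. This proves the first part of Theorem 1.

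### 3.4 There is only one frequency

**Lemma 4.** *In Proposition 3, assume also that $g>0$ and $q_n\le q\le2-\sqrt3$ for $1\le n<N$. Then $\psi=e^{i(\omega t+\alpha)}\phi$ with $\phi$ real.*

*Proof.* Group the sites by frequency, so that $\psi=\sum_\omega e^{i\omega t}\phi^\omega$ with nonzero vectors $\phi^\omega$ of disjoint supports. The exponentials are linearly independent. So each $\phi=\phi^\omega$, with $\Phi=G\phi$, satisfies

$$\Phi_n=(\omega-g|\phi_n|^2)\phi_n\quad\text{for all }n.\tag{14}$$

Put $a_n=q_n/(1-q_n^2)$ for $1\le n<N$, and omit terms with $a_0$ or $a_N$. Solving (6) for $P_n$ gives the familiar tridiagonal inverse of $G$:

$$\phi_n=(1+q_{n-1}a_{n-1}+q_na_n)\Phi_n-a_{n-1}\Phi_{n-1}-a_n\Phi_{n+1}.\tag{15}$$

Let $|\Phi_j|$ be maximal. The ratio $\phi_j/\Phi_j$ is real by (14). By (15) it is at least

$$1-\frac{2q}{1+q}=\frac{1-q}{1+q}>0 .$$

In particular $\omega>g|\phi_j|^2$.

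Suppose that $\Phi_n=0$ and $\phi_n\ne0$ at some site. Then $g|\phi_n|^2=\omega$, so $|\phi_n|>|\phi_j|$. But (15) and the inequality $2q\le(1-q)^2$ give

$$|\phi_n|\le\frac{2q}{1-q^2}|\Phi_j|\le\frac{1-q}{1+q}|\Phi_j|\le|\phi_j| ,$$

a contradiction.

So every $\phi_n$ is a real multiple of $\Phi_n$, and (15) becomes a real three-term recurrence for $\Phi$. Hence $\Phi$ is $\Phi_1$ times a real vector, and $\Phi_1\ne0$. By (14), $\phi_1\ne0$. Every $\phi^\omega$ thus contains site $1$ in its support, so there is only one of them. ∎

### 3.5 There are finitely many stationary states

The stationary states are the real solutions $(l,\phi,\omega)$ of (4), (14) and $\sum\phi_n^2=1$ with $|l_n-1|\le\varepsilon$. They form a compact set.

Grouping the terms of $\tau_n$ into disjoint pairs, as in Lemma 2, gives for every normalised $\psi$

$$2c|\tau_n|\le\Lambda/2 .\tag{16}$$

By (4) and (A), every stationary state therefore has $|l_n-1|<\varepsilon$.

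Suppose that there are infinitely many. The equations are analytic, so the curve selection lemma [12] gives a nonconstant arc of solutions, expressed by convergent power series in a parameter $s$. Let $\mathbb K$ be the field generated over $\mathbb C$ by the series $q_n(s)=e^{-\beta l_n(s)}$. It contains all the $G_{ik}$.

We first show that every $\phi_n(s)$ is algebraic over $\mathbb K$. If not, the field $\mathbb K(\phi_1,\dots,\phi_N)$ has a valuation, trivial on $\mathbb K$, at which some $\phi_n$ has a pole. Let $m>0$ be the largest pole order among the $\phi_n$. If $\phi_n$ and $\phi_k$ both attain it, then by (14)

$$g(\phi_n^2-\phi_k^2)=\Phi_k/\phi_k-\Phi_n/\phi_n$$

has no pole. So $\sum\phi_n^2$ has a pole of order $2m$, although it equals $1$. This is a contradiction.

By (4), the $l_n(s)$ are then algebraic over $\mathbb K$ as well. We now use Ax's theorem [9]:

> If $z_1,\dots,z_j\in s\,\mathbb C[[s]]$, $j\ge1$, are linearly independent over $\mathbb Q$, then $\mathbb C(z_1,\dots,z_j,e^{z_1},\dots,e^{z_j})$ has transcendence degree at least $j+1$ over $\mathbb C$.

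Choose $z_1,\dots,z_j$ to be a maximal $\mathbb Q$-independent subset of the series $-\beta(l_n(s)-l_n(0))$. All the $q_n$ are algebraic over $\mathbb C(e^{z_1},\dots,e^{z_j})$. By what we have just shown, so are $z_1,\dots,z_j$. The transcendence degree is thus at most $j$, which forces $j=0$.

So the $l_n$ are constant and $\mathbb K=\mathbb C$. Then $\phi$ and $\omega$ are constant too, contrary to the choice of the arc.

By Lemma 4 the limit set of a solution consists of stationary states. It is connected and these states are finite in number, so it is a single state. This completes the proof of Theorem 1. ∎

### 3.6 The stable states are solitons

We now prove Theorem 2.

*(a)* The stationary states lie in the interior of the unfolded set. By Lemmas 2 and 4, they are exactly the critical points of $H$ there. Since they are isolated, every local minimum is strict. As $H$ does not increase, such a minimum is stable, and by Theorem 1 it attracts all nearby solutions.

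If a stationary state is not a local minimum, there are data arbitrarily near it with lower energy. A solution with such data cannot stay in a small neighbourhood of the state. If it did, Theorem 1 would make it converge to that state, whose energy is higher.

For existence, minimise $H$ over straight chains at rest with $|l_n-1|\le\varepsilon$. We have $\partial H/\partial l_n=\sigma(l_n-1)+2\beta c\tau_n$. By (16) and (A), the minimum is attained with all $|l_n-1|<\varepsilon$. This gives a local minimum on the line.

In space, a nearby bent configuration remains unfolded under $\theta_n\to s\theta_n$ for $0\le s\le1$. By Lemma 2 its energy is at least that of the straightened one. So the same state is a local minimum in space.

*(b)* Suppose that $\phi$ takes both signs, and multiply its negative entries by $e^{i\alpha}$. This changes $V$ by

$$2(\cos\alpha-1)\sum_{\phi_i>0>\phi_k}J_{ik}|\phi_i\phi_k| ,$$

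which is negative for small $\alpha\ne0$. So at a local minimum we may take $\phi\ge0$. The equation $J\phi+\chi\phi^3=\Omega\phi$ then excludes zeros, and (2) is (4).

*(c)* At a local minimum, $\langle\eta,(\Omega-J-3\chi\phi^2)\eta\rangle\ge0$ for all real $\eta\perp\phi$. For $\eta_n=\phi_nf_n$, the equation for $\phi$ gives

$$\langle\eta,(\Omega-J-\chi\phi^2)\eta\rangle=\tfrac12\sum_{i,k}J_{ik}\phi_i\phi_k(f_i-f_k)^2 .$$

Take $f_n=n-\bar n$ and use $2\phi_i\phi_k\le\phi_i^2+\phi_k^2$. The right-hand side is then at most $\Gamma$, so

$$\sum_n\phi_n^4(n-\bar n)^2\le\frac\Gamma{2\chi}=b .$$

For $R\ge1$ we have $\sum_{|n-\bar n|\ge R}(n-\bar n)^{-2}\le4/R$. The Cauchy–Schwarz inequality now gives the second bound in (3).

Let $h=\max\phi_n^2$. As in Carlson's inequality, for any $u>0$,

$$1\le\sum_n\phi_n^4\bigl(u^2+(n-\bar n)^2\bigr)\sum_n\frac1{u^2+(n-\bar n)^2}\le(u^2h+b)\Bigl(\frac\pi u+\frac1{u^2}\Bigr).$$

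For $u=2\pi b+\sqrt{2b}$ we have $b(\pi/u+1/u^2)\le1/2$. Hence $h\ge1/(2+2\pi u)$, which is the first bound. ∎

Under the hypotheses of Lemma 1, a solution that tends to an unstable state can be diverted to a state of lower energy by an arbitrarily small perturbation. Since there are finitely many states, finitely many such perturbations bring it to a stable soliton.

## 4 Long chains

In space, Lemma 1 requires $\kappa$ to grow in proportion to $N$. The next result shows that this order is correct, and that Theorem 1 fails without a hypothesis against folding.

**Proposition 5.** *Assume (A) and let $\chi>0$. There is a constant $C$, independent of $\kappa$ and $N$, such that for $N\ge C(1+\kappa)$ some helical configuration has lower energy than every straight unfolded one.*

*Proof.* Let $(l,\phi)$ be the straight minimiser from Section 3.6. By Theorem 2 on a line, $\phi>0$ and some $\phi_j^2$ is bounded below independently of $N$. Reversing the chain if necessary, we may assume $j\le(N+1)/2$.

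Place the sites in order, with the same bond lengths, on a helix of radius $(1-\varepsilon)N/20$ and pitch $2$. The stretching energy is unchanged, and the bending energy is $O(\kappa/N)$. For large $N$ all distances exceed $d$. So $U_R=0$, and the new transfer matrix $\tilde J$ is bounded uniformly in $N$.

No distance has increased, so $W=\tilde J-J$ has nonnegative entries. The chain makes a full turn beyond site $j$. Hence some site $k$, with $k-j$ of order $N$, lies within distance $4$ of site $j$. For large $N$ this gives $(W\phi)_k\ge2\delta_0$, with $\delta_0>0$ independent of $N$ and $\kappa$.

The energy of the field on the helix is $\tilde V(\psi)=V(\psi)-\langle\psi,W\psi\rangle$, so $\tilde V(\phi)\le V(\phi)$. If $\langle\phi,W\phi\rangle\ge\delta_0$, we have already gained $\delta_0$.

Otherwise let $e_k$ be the unit vector at site $k$, and differentiate $\tilde V$ at $\phi$ along the tangent vector $e_k-\phi_k\phi$. Since $\phi$ is critical for $V$ on the unit sphere, the derivative is

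$$-2\bigl[(W\phi)_k-\phi_k\langle\phi,W\phi\rangle\bigr]\le-2\delta_0 .$$

The second derivatives of $\tilde V$ on the sphere are bounded uniformly in $N$. So a step of fixed size lowers $\tilde V$ by a fixed amount.

In both cases the gain exceeds the bending energy when $N\ge C(1+\kappa)$ with $C$ large. ∎

A solution that starts from this configuration cannot approach a stationary state. On a long chain in space, the straight solitons of Theorem 2 are therefore only metastable.

## 5 Conclusions and Outlook

We have determined the long-time behaviour of the one chain model for motion on a line and for stiff chains that do not fold. Under (A), every such solution settles into one of finitely many standing waves. Stable states exist for every $\chi>0$, and each is a positive soliton, localised uniformly in $N$, which compresses the chain according to (2).

In this regime no moving pulse survives, and stable solitons are not confined to any window of $\chi$. The range $2.5<\chi<3.5$ found in [2, 3] can thus describe only the transient that follows the initial excitation.

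Several questions remain open. We have no rate of convergence, and we have not proved that the limit is stable for almost all initial data. Buckled chains, folded chains and the two chain model of [3] are not covered, because the identities (6) need the sites to lie on a line. An analogue of the bound (11) for curved chains would be the main step towards these cases.
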